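\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\sign}{sign}

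\title{The complete classification of rank correlations\\ with the compatibility set of linear correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine all measures of concordance whose matrices are, in every dimension, exactly the linear correlation matrices. They are the linear correlations of scores distributed as a scale mixture of normal laws. The proof rests on a representation theorem: a continuous functional of the copula always produces correlation matrices if and only if it is the expected inner product of a vector-valued statistic evaluated on the two margins of an i.i.d.\ sample. Monotonicity forces this statistic to be a single score once all correlation matrices of rank two are attained. We also show that a pairwise rank estimator that always returns a valid correlation matrix cannot be consistent for both Gaussian and $t$ copulas, and that validity costs every pairwise estimator a logarithmic factor in robustness.
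\end{abstract}

\section{Introduction}

Embrechts, McNeil, and Straumann \cite{EMS2002} made the case that dependence in quantitative risk management (QRM) should be summarized by quantities that depend only on the copula. Linear correlation is not such a quantity, but it has a property that is hard to give up: its matrices are exactly the positive semidefinite matrices with unit diagonal. They asked whether Spearman's rho shares this property. Wang and Zhang \cite{WZ2026} recently completed the answer, which is negative from dimension ten on. One would then like to know whether a better coefficient is available:
\begin{equation}\label{eq:question}
\text{Which rank correlations have the same matrices as linear correlation in every dimension?}
\end{equation}

We answer \eqref{eq:question} among all measures of concordance. Both inclusions behind the question matter in QRM. If every matrix of pairwise values is positive semidefinite, then plug-in estimates computed entry by entry never need a repair. If every correlation matrix is attained, then a matrix supplied by experts can be validated by computing its eigenvalues.

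Throughout, \emph{uniform} means uniform on $(0,1)$, and $\Pi$ and $M$ are the independence and comonotonic copulas. A \emph{rank functional} is a real function $\kappa$ on the set of bivariate copulas that is continuous under pointwise convergence, is invariant under exchanging the two variables, and satisfies $\kappa(M)=1$. We write $\kappa(U,V)=\kappa(C)$ when $(U,V)\sim C$. Following Scarsini \cite{Scarsini1984}, a rank functional is a \emph{measure of concordance} if
\[
\kappa(C)\le\kappa(C')\ \text{ whenever } C\le C' \text{ pointwise},\qquad \kappa(U,1-V)=-\kappa(U,V).
\]
In particular, $\kappa(\Pi)=0$. Let $\Kcal_d(\kappa)$ be the set of matrices $(\kappa(U_i,U_j))_{i,j\le d}$ of random vectors with uniform margins, and let $\Pcal_d$ be the set of $d\times d$ correlation matrices. We call $\kappa$ \emph{positive semidefinite} if $\Kcal_d(\kappa)\subseteq\Pcal_d$ for all $d$. Question \eqref{eq:question} asks when $\Kcal_d(\kappa)=\Pcal_d$ for all $d$.

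This problem has been studied for particular coefficients. For Spearman's rho, Devroye and Letac \cite{DL2015} proved equality for $d\le9$. Failure was shown for $d\ge12$ by Wang, Wang, and Wang \cite{WWW2019}, for $d\ge10$ in \cite{WZ2026}, and independently for $d\ge11$ by Phillips \cite{Phillips2026}. For Kendall's tau, McNeil, Ne\v{s}lehov\'a, and Smith \cite{MNS2022} identified $\Kcal_d$ with the cut polytope, so that equality stops at $d=2$.

The work closest to ours is that of Hofert and Koike \cite{HK2019}. For a symmetric law $G$ with unit variance, they studied the measure of concordance
\begin{equation}\label{eq:kappaG}
\kappa_G(U,V)=\E[G^{-1}(U)G^{-1}(V)].
\end{equation}
Uniform, two-point, and normal $G$ give Spearman's rho, Blomqvist's beta, and van der Waerden's coefficient, and the last of these attains all of $\Pcal_d$. For $\kappa_G$, compatibility amounts to prescribing linear correlations for the margins $G$, a problem considered in \cite{Joe2006,DL2015,Phillips2026}. Within this family, \eqref{eq:question} can be settled by the classical spherical construction and a theorem of Schoenberg \cite{Schoenberg1938}. However, the family does not even contain Kendall's tau or Gini's gamma, and a general measure of concordance need not be affine or polynomial in the copula. Our main result is that nothing outside the family works.

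\begin{theorem}\label{thm:main}
A measure of concordance $\kappa$ satisfies $\Kcal_d(\kappa)=\Pcal_d$ for all $d$ if and only if $\kappa=\kappa_G$, where $G$ is the law of $\sqrt\Lambda Z$ for a standard normal $Z$ and an independent $\Lambda\ge0$ with $\E[\Lambda]=1$.
\end{theorem}

All these laws $G$ are unbounded. Thus the influence function at independence, $G^{-1}(u)G^{-1}(v)$, is unbounded, and the failure found for Spearman's rho is shared by every measure of concordance with bounded influence. Theorem~\ref{thm:main} follows from two results, one for each inclusion. The first needs no monotonicity.

\begin{theorem}\label{thm:representation}
A rank functional $\kappa$ is positive semidefinite if and only if there is a function $\psi\in L^2((0,1)^{\N};\ell^2)$ of norm one such that, for every copula $C$,
\begin{equation}\label{eq:representation}
\kappa(C)=\E\bigl[\ip{\psi(U_1,U_2,\ldots)}{\psi(V_1,V_2,\ldots)}\bigr],
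\end{equation}
where the pairs $(U_n,V_n)$ are independent with law $C$.
\end{theorem}

The choice $\psi=G^{-1}(u_1)$ gives $\kappa_G$, and $\psi=\sign(u_1-u_2)$ gives Kendall's tau. Scalar statistics of two observations go back to Daniels \cite{Daniels1944}. Theorem~\ref{thm:representation} is an analogue, for copula functionals, of Schoenberg's description of the entrywise maps that preserve correlation matrices \cite{Schoenberg1942}. It is also closely related to Neretin's description of the unitary representations of the group of measure-preserving transformations through tensor powers of Markov operators \cite{Neretin1996}. Our proof is direct and uses neither result.

For the second inclusion, call a law \emph{$r$-spherical} if it is the law of one coordinate of a rotation-invariant random vector in $\R^r$.

\begin{theorem}\label{thm:rank}
Let $\kappa$ be a positive semidefinite measure of concordance, and let $r\ge2$. Then $\Kcal_d(\kappa)$ contains all matrices in $\Pcal_d$ of rank at most $r$, for all $d$, if and only if $\kappa=\kappa_G$ for an $r$-spherical law $G$ with unit variance.
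\end{theorem}

So a positive semidefinite measure of concordance outside the family \eqref{eq:kappaG} already misses a matrix of rank two. If the measure is affine in the copula, as Gini's gamma is, we show that this matrix can be taken to be $4\times4$. For other measures we do not obtain a bound on its size.

To prove Theorem~\ref{thm:representation}, we approximate $\kappa$ by the expectations of its plug-in estimators, in the manner of Bernstein polynomials, and pass to the limit in their Hoeffding decompositions. The representation makes $\kappa$ differentiable, and monotonicity turns its derivatives into nondecreasing score functions. If all matrices of rank two are attained, these scores assemble into planar random vectors whose projections are comonotonic in every direction. Elementary geometry shows that such vectors are proportional, so there is only one score.

Section~\ref{sec:representation} proves Theorem~\ref{thm:representation}. Section~\ref{sec:rigidity} proves Theorems~\ref{thm:rank} and~\ref{thm:main} and treats the affine case. Section~\ref{sec:estimators} gives the finite-sample consequences for estimation.

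\section{Representation of positive semidefinite rank functionals}
\label{sec:representation}

Let $\Lcal$ be the real Hilbert space of functions in $L^2(0,1)$ with mean zero. For elements $f,h$ of a Hilbert space, $fh^*$ denotes the operator $p\mapsto\ip{h}{p}f$. Each copula $C$ defines a contraction $T_C$ on $\Lcal$ by
\[
\ip{f}{T_Ch}=\E[f(U)h(V)],\qquad (U,V)\sim C.
\]
The map $C\mapsto T_C$ is affine, with $T_M=I$ and $T_\Pi=0$.

A \emph{weight sequence} is a sequence $S=(S_m)_{m\ge0}$, where $S_m$ is a positive semidefinite operator on $\Lcal^{\otimes m}$ (with $\Lcal^{\otimes0}=\R$) and the traces $w_m=\tr S_m$ satisfy $\sum_m w_m\le1$. For $\|T\|\le1$, put
\begin{equation}\label{eq:F}
F_S(T)=\sum_{m\ge0}\tr\bigl(S_mT^{\otimes m}\bigr).
\end{equation}
The $m$th term is at most $w_m\|T\|^m$ in absolute value.

\begin{lemma}\label{lem:weights}
For every weight sequence $S$, the map $C\mapsto F_S(T_C)$ is continuous. The maps of this form with $\sum_m w_m=1$ are exactly the maps given by the right side of \eqref{eq:representation} with $\|\psi\|=1$.
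\end{lemma}

\begin{proof}
Suppose that $C_n\to C$ pointwise, so that the laws converge weakly. Then $\ip{f}{T_{C_n}h}\to\ip{f}{T_Ch}$ for $f,h$ continuous on $[0,1]$, and hence for all $f,h\in\Lcal$. Testing on elementary tensors gives $T_{C_n}^{\otimes m}\to T_C^{\otimes m}$ in the weak operator topology. Expanding each $S_m$ in eigenvectors and using dominated convergence proves continuity.

The Hoeffding decomposition \cite{Hoeffding1948} writes $L^2((0,1)^\N)$ as the orthogonal sum of spaces $\Lcal_A$, indexed by the finite sets $A\subset\N$. Here $\Lcal_A\cong\Lcal^{\otimes|A|}$ consists of the functions of $(u_i)_{i\in A}$ with mean zero in each variable. For $f\in\Lcal_A$ and $f'\in\Lcal_B$,
\[
\E[f(U_1,U_2,\ldots)f'(V_1,V_2,\ldots)]=\one_{\{A=B\}}\ip{f}{T_C^{\otimes|A|}f'},
\]
as one checks on product functions. Given $\psi=(\psi_j)_{j\ge1}$, let $\psi_{j,A}$ be the component of $\psi_j$ in $\Lcal_A$. Then the right side of \eqref{eq:representation} is $F_S(T_C)$ with
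\[
S_m=\sum_j\sum_{|A|=m}\psi_{j,A}\psi_{j,A}^*,\qquad \sum_m w_m=\|\psi\|^2 .
\]
Conversely, given $S$, write $S_m=\sum_jf_{m,j}f_{m,j}^*$ and take the functions $f_{m,j}(u_1,\ldots,u_m)$ as the coordinates of $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:representation}]
Suppose that \eqref{eq:representation} holds. Given a random vector with $d$ uniform margins, take a sequence of independent copies and apply $\psi$ to each of the $d$ coordinate sequences. The matrix of $\kappa$ is the Gram matrix of the resulting unit vectors in $L^2$, so it lies in $\Pcal_d$.

For the converse, let $\kappa$ be positive semidefinite.

\medskip
\noindent\emph{Step 1: Approximation by rank statistics.}
Fix $n$. Let $L$ be uniformly distributed on $\{1,\ldots,n\}$, and let $\xi$ be uniform and independent of $L$. For each permutation $\pi$ of $\{1,\ldots,n\}$, the variable $U^\pi=(\pi(L)-\xi)/n$ is uniform. Hence
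\begin{equation}\label{eq:plugin}
k_n(\pi,\pi')=\kappa(U^\pi,U^{\pi'})
\end{equation}
defines an $n!\times n!$ correlation matrix, and $k_n(\pi,\pi')=\ip{v_\pi}{v_{\pi'}}$ for some unit vectors $v_\pi$.

Now let $\pi$ and $\pi'$ be the rank vectors of the two margins of an i.i.d.\ sample $(U_i,V_i)_{i\le n}$ from $C$, independent of $(L,\xi)$. Since $v_\pi$ is a function of $(U_1,\ldots,U_n)$, Lemma~\ref{lem:weights} gives a weight sequence $S^{(n)}$, not depending on $C$, with
\[
\E[k_n(\pi,\pi')]=F_{S^{(n)}}(T_C).
\]
By the Glivenko--Cantelli theorem, the distance between $(U^\pi,U^{\pi'})$ and $(U_L,V_L)$ tends to zero uniformly in $(L,\xi)$, almost surely. Given the sample, the law of $(U_L,V_L)$ is the empirical law, which converges weakly to $C$ almost surely. Continuity of $\kappa$ and bounded convergence therefore give
\begin{equation}\label{eq:bernstein}
F_{S^{(n)}}(T_C)\to\kappa(C)\qquad\text{for every copula }C.
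\end{equation}

\medskip
\noindent\emph{Step 2: Passing to the limit.}
Along a subsequence, $S_m^{(n)}$ converges in the weak operator topology to some $S_m$ for every $m$. By Fatou's lemma, $S=(S_m)$ is a weight sequence. If $T$ has finite rank and $\|T\|<1$, then each term of $F_{S^{(n)}}(T)$ converges and the $m$th term is bounded by $\|T\|^m$. Together with \eqref{eq:bernstein}, this shows that
\begin{equation}\label{eq:operator-form}
\kappa(C)=F_S(T_C)
\end{equation}
whenever $T_C$ has finite rank and norm less than one.

Such copulas are dense. Indeed, given any $C$, spread its mass uniformly within each cell of the $N\times N$ grid to obtain $C_N$. Then $(1-1/N)C_N+\Pi/N$ has both properties and converges to $C$. Both sides of \eqref{eq:operator-form} are continuous, so the identity holds for all $C$. Taking $C=M$ gives $\sum_m w_m=1$, and Lemma~\ref{lem:weights} yields \eqref{eq:representation}.
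\end{proof}

In particular, a positive semidefinite $\kappa$ satisfies
\begin{equation}\label{eq:series}
\kappa(tM+(1-t)\Pi)=\sum_{m\ge0}w_mt^m,\qquad 0\le t\le1,
\end{equation}
with all $w_m\ge0$. For example, if $\rho_S$ is Spearman's rho, then $2\sin(\pi\rho_S/6)$ attains every correlation matrix through Gaussian copulas but violates \eqref{eq:series}. Neither inclusion in Theorem~\ref{thm:main} can therefore be dropped.

\section{Rigidity of measures of concordance}
\label{sec:rigidity}

Let $\kappa$ be a positive semidefinite measure of concordance, and fix a weight sequence $S$ satisfying \eqref{eq:operator-form}. Note that $w_0=\kappa(\Pi)=0$. For $\|T\|<1$, termwise differentiation of \eqref{eq:F} gives
\begin{equation}\label{eq:derivative}
\frac{d}{d\varepsilon}F_S(T+\varepsilon fh^*)\Big|_{\varepsilon=0}
=\sum_{m\ge1}\sum_{j=1}^m\tr\Bigl(S_m\bigl(T^{\otimes(j-1)}\otimes fh^*\otimes T^{\otimes(m-j)}\bigr)\Bigr).
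\end{equation}
This is a bounded bilinear form in $(f,h)$, so it equals $\ip{f}{Q_Th}$ for a bounded operator $Q_T$ on $\Lcal$. We write $Q=Q_{I/2}$. For $T=I/2$ and $h=f$, every term in \eqref{eq:derivative} is nonnegative. Summing over an orthonormal basis gives $\tr Q=\sum_m m2^{1-m}w_m>0$, so $Q\ne0$.

Let $\Dcal$ be the set of functions $\one_{J'}/|J'|-\one_J/|J|$, where $J$ and $J'$ are disjoint intervals and $J$ lies to the left of $J'$. The span of $\Dcal$ contains the Haar functions, so it is dense in $\Lcal$.

\begin{lemma}\label{lem:monotone}
Let $C=(C'+\Pi)/2$ for a copula $C'$, and let $h\in\Dcal$. Then $Q_{T_C}h$ agrees almost everywhere with a nondecreasing function.
\end{lemma}

\begin{proof}
Let $f\in\Dcal$. For small $\varepsilon>0$, adding $\varepsilon f(u)h(v)\,du\,dv$ to the law $C$ produces a copula with operator $T_C+\varepsilon fh^*$. Its distribution function exceeds $C(u,v)$ by
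\[
\varepsilon\int_0^uf\,\int_0^vh\ \ge\ 0.
\]
Monotonicity of $\kappa$ gives $\ip{f}{Q_{T_C}h}\ge0$. Thus the average of $Q_{T_C}h$ over an interval is at most its average over any interval to the right. The Lebesgue differentiation theorem completes the proof.
\end{proof}

The next lemma plays the role of the rank-decomposition criterion of \cite[Theorem~2.2]{WWW2019}. Let $e_1,\ldots,e_r$ be the standard basis of $\R^r$.

\begin{lemma}\label{lem:process}
Suppose that $\kappa$ attains all correlation matrices of rank at most $r$. Then there are uniform random variables $U_a$, indexed by the unit vectors $a\in\R^r$, such that $\kappa(U_a,U_b)=a\cdot b$. For every uniform random variable $Y$ on an extension of the probability space,
\begin{equation}\label{eq:linear}
\kappa(U_a,Y)=\sum_{j=1}^ra_j\,\kappa(U_{e_j},Y).
\end{equation}
\end{lemma}

\begin{proof}
The Radon probability measures on the product of copies of $[0,1]$ indexed by the unit sphere form a weakly compact set. For a finite set of indices, the measures satisfying the requirements on those indices form a nonempty subset, which is closed because $\kappa$ is continuous. These subsets have the finite intersection property, so they have a common point.

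The matrix of $\kappa$ for $(U_a,U_{e_1},\ldots,U_{e_r},Y)$ is positive semidefinite, and its quadratic form vanishes at $(1,-a_1,\ldots,-a_r,0)$. This vector is therefore in the kernel, and the last row gives \eqref{eq:linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Suppose first that $G$ is the law of a coordinate of a rotation-invariant vector $\bV$ in $\R^r$ and has unit variance. Then $\operatorname{Cov}(\bV)=I_r$. A correlation matrix of rank at most $r$ is the Gram matrix of unit vectors $a_1,\ldots,a_d\in\R^r$. Each $a_i\cdot\bV$ has law $G$, so after randomizing on the atoms of $G$ it equals $G^{-1}(U_i)$ for a uniform $U_i$. Then $\kappa_G(U_i,U_j)=a_i\cdot a_j$.

For the converse, we first use only the matrices of rank two. Let $(U_a)$ be the family from Lemma~\ref{lem:process} with $r=2$. Call a centered, square-integrable random vector $\bW$ in $\R^2$ \emph{monotone} if, for every unit vector $a$, the projection $a\cdot\bW$ is almost surely a nondecreasing function of $U_a$. Sums of monotone vectors are monotone. The argument has four steps.

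\medskip
\noindent\emph{Step 1: Derivatives produce monotone vectors.}
We claim that for each $h\in\Dcal$ and each unit vector $b$, there is a monotone vector $\bW$ with
\begin{equation}\label{eq:step1}
b\cdot\bW=(Qh)(U_b).
\end{equation}
Let $\phi$ be a bounded, centered random variable that is measurable with respect to the family $(U_a)$. For small $|\varepsilon|$, let $Y_\varepsilon$ have the conditional law
\[
\tfrac12\delta_{U_b}(dy)+\bigl(\tfrac12+\varepsilon\phi\,h(y)\bigr)dy
\]
given this family. This is a probability measure because $\int h=0$, and $Y_\varepsilon$ is uniform because $\E[\phi]=0$.

Let $T_a$ be the operator of $(U_a,Y_0)$, and define $\phi_a\in\Lcal$ by $\phi_a(U_a)=\E[\phi\mid U_a]$. Then $T_b=I/2$, and the operator of $(U_a,Y_\varepsilon)$ is $T_a+\varepsilon\phi_ah^*$. With $X_a=(Q_{T_a}h)(U_a)$, we obtain
\[
\frac{d}{d\varepsilon}\kappa(U_a,Y_\varepsilon)\Big|_{\varepsilon=0}=\ip{\phi_a}{Q_{T_a}h}=\E[\phi X_a].
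\]
Differentiating \eqref{eq:linear} gives $\E[\phi(X_a-a_1X_{e_1}-a_2X_{e_2})]=0$. Since $\phi$ is arbitrary and the variables $X_a$ are centered, $X_a=a\cdot\bW$ almost surely, where $\bW=(X_{e_1},X_{e_2})$. Lemma~\ref{lem:monotone} shows that $\bW$ is monotone, and \eqref{eq:step1} is the case $a=b$.

\medskip
\noindent\emph{Step 2: All monotone vectors are proportional.}
Let $\bW$ and $\bW'$ be monotone. Take two points of the support of $(\bW,\bW')$, and write their difference as $(p,p')$. For every $a$, the variables $a\cdot\bW$ and $a\cdot\bW'$ are comonotonic, so $(a\cdot p)(a\cdot p')\ge0$. As this holds in all directions,
\begin{equation}\label{eq:parallel}
p\text{ and }p'\text{ are nonnegative multiples of }p+p'.
\end{equation}

There is a monotone vector $\bX$ that is not concentrated on a line. To see this, choose $h\in\Dcal$ with $Qh\ne0$. Step 1 gives a nonzero monotone vector $\bW$. If $\bW$ is not concentrated on a line, take $\bX=\bW$. Otherwise the line passes through the origin, because $\bW$ is centered. Let $b$ be normal to it, and take a monotone $\bW'$ with $b\cdot\bW'=(Qh)(U_b)\neq0$. If $\bW+\bW'$ were concentrated on a line, then by \eqref{eq:parallel} both summands would be concentrated on that line, which is impossible. So we may take $\bX=\bW+\bW'$.

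Now let $\bW$ be any monotone vector, and put $\bX'=\bX+\bW$. By \eqref{eq:parallel}, any two points $(x,x')$ and $(\tilde x,\tilde x')$ in the support of $(\bX,\bX')$ satisfy
\begin{equation}\label{eq:ratio}
x-\tilde x=\lambda(x'-\tilde x')\qquad\text{for some }\lambda\in[0,1].
\end{equation}
The first components are not collinear, so neither are the second. Choose three points whose second components form a nondegenerate triangle. Adding \eqref{eq:ratio} around the triangle shows that the three values of $\lambda$ coincide. The second component of any further point forms a nondegenerate triangle with two of these vertices, so the same $\lambda$ applies to it. Hence $\bX-\lambda\bX'$ is constant, and it is zero by centering. Since $\bX\ne0$, we have $\lambda>0$ and $\bW=(1/\lambda-1)\bX$.

By \eqref{eq:step1}, each $(Qh)(U_b)$ with $h\in\Dcal$ is a multiple of $b\cdot\bX$. It follows that the range of $Q$ is spanned by a single nondecreasing function $g\in\Lcal$ with $\|g\|=1$, and that
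\begin{equation}\label{eq:g}
g(U_a)=\frac{a\cdot\bX}{\sqrt{a^{\mathsf T}\Sigma a}}\qquad\text{for every unit vector }a,
\end{equation}
where $\Sigma=\operatorname{Cov}(\bX)$ is positive definite.

\medskip
\noindent\emph{Step 3: Removing the nonlinear terms.}
If $f\perp g$, then $\ip{f}{Qf}=0$, so each of the nonnegative terms in \eqref{eq:derivative} with $T=I/2$ and $h=f$ vanishes. Sum over an orthonormal basis of $g^\perp$. We find $\tr(S_mP_j)=0$, where $P_j$ projects the $j$th tensor factor onto $g^\perp$. Thus $P_jS_m=0$ for all $j$, and the range of $S_m$ lies in $\R g^{\otimes m}$. Consequently,
\begin{equation}\label{eq:power}
\kappa(U,V)=\sum_{m\ge1}w_m\,\E[g(U)g(V)]^m .
\end{equation}
By \eqref{eq:g},
\[
\rho(a):=\E[g(U_a)g(U_{e_1})]=\frac{a^{\mathsf T}\Sigma e_1}{\sqrt{(a^{\mathsf T}\Sigma a)(e_1^{\mathsf T}\Sigma e_1)}}.
\]
Let $Y$ equal $U_{e_1}$ with probability $t$ and an independent uniform variable otherwise, the choice being independent of everything else. By \eqref{eq:linear} and \eqref{eq:power}, the sum $\sum_m w_mt^m\rho(a)^m$ is linear in $a$ for every $t\in[0,1]$. Comparing coefficients shows that each $w_m\rho(a)^m$ is linear in $a$.

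As a function of the angle of $a$, $\rho$ is smooth, has a zero, and is not identically zero. For $m\ge2$, the function $\rho^m$ therefore has a multiple zero, whereas a nonzero linear function has only simple zeros on the circle. Hence $w_m=0$ for $m\ge2$, and $\kappa(U,V)=\E[g(U)g(V)]$. Since $g$ is nondecreasing, it agrees almost everywhere with $G^{-1}$, where $G$ is the law of $g(U)$.

\medskip
\noindent\emph{Step 4: The law of the score.}
Apply Lemma~\ref{lem:process} with the given $r$, and put $\bV=(g(U_{e_1}),\ldots,g(U_{e_r}))$. Expanding the square gives $\E[(g(U_a)-a\cdot\bV)^2]=0$. All projections of $\bV$ on unit vectors thus have law $G$. By the Cram\'er--Wold theorem, $\bV$ is rotation invariant. So $G$ is $r$-spherical, and in particular symmetric, and $\kappa=\kappa_G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every $\kappa_G$ is positive semidefinite. By Theorem~\ref{thm:rank}, the equality $\Kcal_d(\kappa)=\Pcal_d$ therefore holds for all $d$ if and only if $\kappa=\kappa_G$, where $G$ has unit variance and is $r$-spherical for every $r$. Schoenberg \cite{Schoenberg1938} proved that the laws that are $r$-spherical for every $r$ are exactly the scale mixtures of centered normal laws.
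\end{proof}

Theorem~\ref{thm:rank} also singles out Spearman's rho. In Step 4 we have $\E\|\bV\|^2=r$ and $\|\bV\|\le\|g\|_\infty$. Hence $\|g\|_\infty^2\ge r$, with equality only when $\bV$ is uniformly distributed on a sphere. For $r=3$, this makes $G$ a uniform law. Among all positive semidefinite measures of concordance that attain every correlation matrix of rank three, Spearman's rho is thus the unique one with the smallest maximal influence at independence.

For affine measures, four directions can replace the whole circle.

\begin{theorem}\label{thm:affine}
Let $\kappa$ be a positive semidefinite measure of concordance that is affine in the copula. If $\Kcal_4(\kappa)$ contains all matrices in $\Pcal_4$ of rank two, then $\kappa=\kappa_G$ for some $G$.
\end{theorem}

\begin{proof}
By \eqref{eq:series}, only $S_1$ is nonzero, and so $Q=S_1$. It suffices to show that any two functions $f_1,f_2\in Q\Dcal$ are proportional. In that case $S_1=G^{-1}(G^{-1})^*$ for a law $G$ with unit variance, and the reflection axiom makes $G$ symmetric.

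Both functions are nondecreasing by Lemma~\ref{lem:monotone}. Put $g=f_1+f_2$. Then $f_1=\ell\circ g$ for some nondecreasing $1$-Lipschitz function $\ell$ on $\R$. For $\theta\in(0,\pi/2)$, let $U,V,U_+,U_-$ realize the Gram matrix of $(1,0)$, $(0,1)$, and $(\cos\theta,\pm\sin\theta)$. Expanding $S_1$ in eigenvectors shows that every $f$ in its range satisfies
\[
f(U_\pm)=\cos\theta\,f(U)\pm\sin\theta\,f(V)\qquad\text{almost surely}.
\]
The variables $X=g(U)$, $Y=g(V)$, and $X_\pm=g(U_\pm)$ have a common law that does not depend on $\theta$. For $s\in\R$, set
\[
A(s)=\E[X\one_{\{X>s\}}],\qquad B(s)=\E[\ell(X)\one_{\{X>s\}}],\qquad D_\pm=\one_{\{X_\pm>s\}}-\one_{\{X>s\}}.
\]
Since $\E[D_\pm]=0$, the relations for $g$ and $f_1$ give
\begin{equation}\label{eq:crossing}
\begin{aligned}
\sum_\pm\E[(X_\pm-s)D_\pm]&=2(1-\cos\theta)A(s),\\
\sum_\pm\E[(\ell(X_\pm)-\ell(s))D_\pm]&=2(1-\cos\theta)B(s).
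\end{aligned}
\end{equation}
Note that $(X_\pm-s)D_\pm\ge0$, and that $D_\pm\ne0$ only when $s$ lies between $X$ and $X_\pm$.

At a point $s$ where $\ell$ is differentiable, let $\omega_\eta(s)\le1$ be the supremum of $|(\ell(x)-\ell(s))/(x-s)-\ell'(s)|$ over $0<|x-s|\le\eta$. Subtract $\ell'(s)$ times the first identity in \eqref{eq:crossing} from the second, split according to whether $|X_\pm-s|\le\eta$, and integrate in $s$. This yields
\[
\int|B-\ell'A|\le\int\omega_\eta A+\frac{1}{2(1-\cos\theta)}\sum_\pm\E\bigl[(X_\pm-X)^2\one_{\{|X_\pm-X|>\eta\}}\bigr].
\]
We have $|X_\pm-X|\le\theta(|X|+|Y|)$, and $(|X|+|Y|)^2$ is uniformly integrable in $\theta$. So the last term vanishes as $\theta\to0$. Since $\int A=\E[X^2]<\infty$, letting $\eta\to0$ gives $B=\ell'A$ almost everywhere.

Let $\tilde X$ be an independent copy of $X$. By Fubini's theorem,
\[
\E\Bigl[\Bigl(\int_{\tilde X}^X\ell'\Bigr)^2\Bigr]=2\int\ell'B=2\int(\ell')^2A=\E\Bigl[(X-\tilde X)\int_{\tilde X}^X(\ell')^2\Bigr].
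\]
Thus equality holds almost surely in Cauchy--Schwarz on the interval between $\tilde X$ and $X$. Hence $\ell$ is affine on the convex hull of the support of $X$. As $f_1$ and $g$ are centered, $f_1$ is a multiple of $g$, and so is $f_2$.
\end{proof}

\section{Failure of valid pairwise estimators}
\label{sec:estimators}

The parameter matrix of a Gaussian or $t$ copula is commonly estimated entry by entry from a transform of a rank correlation. The result may fail to be positive semidefinite and then has to be repaired; see \cite{DGK1975,MFE15}. The Gaussian rank correlation \cite{BCC2012} avoids this problem but has unbounded influence, while product moments of bounded scores \cite{RR2021} are biased. We show that these defects are unavoidable.

A \emph{pairwise estimator} for sample size $n$ is a Borel function $k:\R^n\times\R^n\to\R$. It is \emph{valid} if $(k(x_i,x_j))_{i,j\le d}\in\Pcal_d$ for all $d$ and all $x_1,\ldots,x_d\in\R^n$. For a bivariate law $P$, let $\bar k(P)=\E[k(\bX,\bY)]$, where $\bX$ and $\bY$ are the two margins of an i.i.d.\ sample of size $n$ from $P$. Let $N_\rho$ be the standard bivariate normal law with correlation $\rho$, and let $\Phi$ be the standard normal distribution function.

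\begin{theorem}\label{thm:estimator}
Let $k$ be a valid pairwise estimator with $|\bar k(N_\rho)-\rho|\le\delta$ for $\rho=\pm1/2$. Then
\[
|\bar k(P)-\Corr(P)|\le5\sqrt\delta
\]
for every absolutely continuous bivariate law $P$ with standard normal margins.
\end{theorem}

\begin{proof}
Let $\gamma$ be the standard normal law on $\R^n$, and let $K$ be the integral operator on $L^2(\gamma)$ with kernel $k$. Note that $|k|\le1$. For bounded $f$ and independent $\xi_1,\ldots,\xi_N\sim\gamma$,
\[
0\le\sum_{i,j}\E[k(\xi_i,\xi_j)f(\xi_i)f(\xi_j)]=N\|f\|^2+N(N-1)\ip{f}{Kf}.
\]
Letting $N\to\infty$ shows that $K$ is positive semidefinite. Its compression to the functions that are constant on the cells of a finite partition has trace $\sum_A\gamma(A)^{-1}\iint_{A\times A}k\,d\gamma\,d\gamma\le1$. Refining the partition gives $\tr K\le1$. By the spectral theorem, $k(x,y)=\ip{\psi(x)}{\psi(y)}$ almost everywhere for some $\psi\in L^2(\gamma;\ell^2)$ with $\|\psi\|\le1$. As $P$ is absolutely continuous, $\bar k(P)=\E[\ip{\psi(\bX)}{\psi(\bY)}]$.

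Let $\psi_j$ be the component of $\psi$ of total Hermite degree $j$, and put $p_j=\|\psi_j\|^2$. Mehler's formula gives $\bar k(N_\rho)=\sum_jp_j\rho^j$. Therefore
\[
\frac12-\delta\le\frac{\bar k(N_{1/2})-\bar k(N_{-1/2})}{2}\le\frac{p_1}{2}+\frac{1-p_1}{8},
\]
and so
\begin{equation}\label{eq:eta}
\|\psi-\psi_1\|^2\le\eta:=1-p_1\le\frac{8\delta}{3}.
\end{equation}
The function $\psi_1$ is linear, so $\E[\ip{\psi_1(\bX)}{\psi_1(\bY)}]=p_1\Corr(P)$. By Cauchy--Schwarz,
\[
|\bar k(P)-\Corr(P)|\le2\sqrt\eta+\eta\le3\sqrt{8\delta/3}\le5\sqrt\delta.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:estimation}
\begin{enumerate}
\item[(i)] Van der Waerden's coefficient $\kappa_\Phi$ is the only positive semidefinite rank functional that equals the correlation parameter on Gaussian copulas.
\item[(ii)] A sequence of valid rank-based pairwise estimators that is consistent for the parameter of Gaussian copulas is inconsistent at every $t$ copula with parameter $\rho\in(0,1)$.
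\item[(iii)] Let $0<\varepsilon<1$ and $z=\Phi^{-1}(1-\varepsilon/2)$. For every valid pairwise estimator and every sample size,
\[
\sup\bigl\{|\bar k(P)-\rho|:\ |\rho|<1,\ d_{\mathrm{TV}}(P,N_\rho)\le\varepsilon\bigr\}\ge\frac{\varepsilon z^2}{38}.
\]
The right side is asymptotic to $\varepsilon\log(1/\varepsilon)/19$ as $\varepsilon\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Apply Theorem~\ref{thm:estimator} to the estimators \eqref{eq:plugin}, with ties broken by index. By \eqref{eq:bernstein}, the functional agrees with $\kappa_\Phi$ on absolutely continuous copulas, and these are dense.

(ii) The estimators are bounded, so consistency implies convergence of their means. By Theorem~\ref{thm:estimator}, the means converge to $\kappa_\Phi(C)$ at a $t$ copula $C$. The normal scores of $C$ are $\chi(\sqrt\Lambda Z_1)$ and $\chi(\sqrt\Lambda Z_2)$, where $(Z_1,Z_2)\sim N_\rho$, the variable $\Lambda>0$ is independent of this pair, and $\chi$ is odd, continuous, and not linear. Conditioning on $\Lambda$ and using Mehler's formula gives $\kappa_\Phi(C)=\sum_{j\text{ odd}}q_j\rho^j$ with $q_j\ge0$, $\sum_jq_j=1$, and $q_1<1$. Hence $\kappa_\Phi(C)<\rho$.

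(iii) Let $\delta$ be the supremum, so that \eqref{eq:eta} holds. Let $X$ be standard normal and $B=\one_{\{X>z\}}$. Given $B$, let $Y$ be a conditionally independent copy of $X$. The law $P$ of $(X,Y)$ is absolutely continuous and has standard normal margins. Moreover, $d_{\mathrm{TV}}(P,N_0)=\varepsilon(1-\varepsilon/2)$, and
\[
\zeta:=\Corr(P)=\E\bigl[\E[X\mid B]^2\bigr]\ge\frac{\varepsilon z^2}{2}.
\]
Write $\mathbf B$ for the vector of these indicators in the sample. Then $\bar k(P)=\|\E[\psi(\bX)\mid\mathbf B]\|^2$, and so
\[
\sqrt\delta\ge\|\E[\psi_1(\bX)\mid\mathbf B]\|-\sqrt\eta=\sqrt{(1-\eta)\zeta}-\sqrt\eta\ge\sqrt\zeta-2\sqrt\eta .
\]
By \eqref{eq:eta}, $\zeta\le(1+2\sqrt{8/3})^2\delta\le19\delta$.
\end{proof}

The order in (iii) is sharp as $n\to\infty$. Clipping the data at $\pm2\sqrt{\log(1/\varepsilon)}$ and taking the normalized product moment gives a valid estimator with limiting bias $O(\varepsilon\log(1/\varepsilon))$. Without validity the logarithm disappears, since $\sin\bigl(\frac{\pi}{2n}\sum_i\sign(X_iY_i)\bigr)$ has limiting bias at most $\pi\varepsilon$.

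\end{document}
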